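# A short proof of the existence of symmetric conformal metrics on the disk with prescribed negative curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** López-Soriano, Reyes-Sánchez and Ruiz proved an existence theorem for conformal metrics on the disk with prescribed symmetric Gaussian curvature $K\le 0$ and boundary geodesic curvature $h$. We give a short proof of their theorem under the same hypotheses. It uses no Morse index, no rescaling of solutions, no classification of limit profiles and no quantization. The main step is a bound on the length of the boundary, which follows from one integral identity.

## 1. Introduction

Let $\mathbb D$ be the open unit disk, $S=\partial\mathbb D$, and $\nu$ the outer normal. A prime denotes $d/d\theta$ along $S$. Unless a domain or measure is shown, $\int$ is the area integral over $\mathbb D$ and $\oint$ is the integral over $S$ with respect to $d\theta$.

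The metric $e^u|dz|^2$ has Gaussian curvature $K$ and boundary geodesic curvature $h$ when
$$
-\Delta u=2Ke^u\ \text{ in }\mathbb D,\qquad \partial_\nu u+2=2he^{u/2}\ \text{ on }S. \tag{1}
$$
Let $K\in C^1(\overline{\mathbb D})$ and $h\in C^1(S)$, and put $\mathfrak D=h/\sqrt{|K|}$ on $S$. The hypotheses are as follows.

- **(H1)** $K\le0$ in $\mathbb D$ and $K<0$ on $S$.
- **(H2)** $\mathfrak D>1$ at some point of $S$.
- **(H3)** $\mathfrak D'\neq0$ wherever $\mathfrak D=1$.
- **(G)** $K$ and $h$ are $G$-invariant, where $G$ is $O(2)$ or the group generated by the rotation of angle $2\pi/k$, $k\ge2$.

**Theorem 1** ([7, Theorem 1.1]). *Under (H1), (H2), (H3) and (G), problem (1) has a $G$-invariant solution $u\in C^2(\mathbb D)\cap C^1(\overline{\mathbb D})$.*

### Previous work

The only proof I know is the original one in [7]. It uses a refinement of the monotonicity trick to produce approximate solutions whose symmetric Morse index is at most one. For finite $G$, their compactness comes from the blow-up theorem of López-Soriano, Malchiodi and Ruiz [6, Theorem 1.4], adapted to the symmetric index. That theorem rests on:

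- rescaling around points chosen by Ekeland's principle;
- the Gálvez–Mira classification of solutions in a half-plane [2];
- the computation of the Morse indices of those solutions;
- a Pohozaev analysis when the mass diverges, and quantization when it is bounded.

A separate ODE argument handles $G=O(2)$. The 2026 sequel [8] treats nonsymmetric data under other hypotheses. It also obtains its length bound from the Morse index, through [6].

### What is new

We replace this whole analysis by a direct proof of the following statement.

**Theorem 2.** *Assume (H1). Let $h_n\to h$ in $C^1(S)$, and let $u_n\in C^2(\mathbb D)\cap C^1(\overline{\mathbb D})$ solve (1) with data $K,h_n$. If $L_n=\oint e^{u_n/2}\to\infty$, then every weak limit of the probability measures $L_n^{-1}e^{u_n/2}d\theta$ is concentrated on*
$$\{\mathfrak D=1,\ \mathfrak D'=0\}.$$
*In particular, under (H3) the lengths $L_n$ are bounded.*

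No symmetry, energy bound or index bound is assumed. The corresponding statement without an index bound in [6, Theorem 1.4(3)], which covers general surfaces, gives the larger set $\{\mathfrak D\ge1,\ \mathfrak D'=0\}$. Under (H2) that set is never empty, which is why the Morse index was needed.

Section 2 deduces Theorem 1 from Theorem 2, for all the groups $G$ at once. Sections 3 and 4 prove Theorem 2 in the case that Section 2 needs. Section 5 gives the general case and is not used for Theorem 1.

Several ideas are borrowed. The mountain pass across a level set of the length comes from [6, 7]. Normalizing by the diverging mass and using holomorphic fields in a Pohozaev identity come from [6]. Gaining coercivity from symmetry goes back to Moser [9]. The main new device is to prescribe the *normal* component of the holomorphic field and to let it depend on the solution.

### Notation and standard facts

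Put $v=u/2$ and $\kappa=-K\ge0$. Then (1) becomes
$$
\Delta v=\kappa e^{2v}\ \text{ in }\mathbb D,\qquad \partial_\nu v+1=he^{v}\ \text{ on }S. \tag{2}
$$
This is the Euler–Lagrange equation of
$$
E(v)=\frac12\int\big(|\nabla v|^2+\kappa e^{2v}\big)+\oint\big(v-he^v\big).
$$
We write $L(v)=\oint e^v$. Integrating (2) gives the Gauss–Bonnet formula
$$
\oint he^v=2\pi+\int\kappa e^{2v}. \tag{3}
$$

We quote three general facts.

**(a) The Lebedev–Milin inequality** (see [10]). For $v\in H^1(\mathbb D)$,
$$2\pi\log\frac{L(v)}{2\pi}\le\oint v+\frac12\int|\nabla v|^2 .$$

**(b) Compactness and regularity** (see [1]). If $v_j\rightharpoonup v$ in $H^1(\mathbb D)$, then $e^{v_j}\to e^v$ in $L^q(\mathbb D)$ and in $L^q(S)$ for all $q<\infty$. In particular $E$ and $L$ are $C^1$ on $H^1(\mathbb D)$. Weak solutions of (2) belong to $C^2(\mathbb D)\cap C^1(\overline{\mathbb D})$ by linear theory: the right-hand sides lie in every $L^q$, so $v$ is Hölder continuous on $\overline{\mathbb D}$, and then so are the right-hand sides.

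**(c) Struwe's monotonicity trick** [11], in the form of [4, Theorem 1.1]. Let $A,B$ be $C^1$ functionals on a Banach space, with $B\ge0$ and $A(v)\to\infty$ as $\|v\|\to\infty$. Fix two points $w_0,w_1$. Suppose that, for all $\lambda$ in an interval of positive numbers, $I_\lambda=A-\lambda B$ satisfies
$$\inf_\gamma\max_\gamma I_\lambda>\max\{I_\lambda(w_0),I_\lambda(w_1)\},$$
where $\gamma$ ranges over continuous paths from $w_0$ to $w_1$. Then for almost every such $\lambda$, $I_\lambda$ has a bounded Palais–Smale sequence at this min-max level.

## 2. Theorem 2 implies Theorem 1

Let $H$ be the space of $G$-invariant functions in $H^1(\mathbb D)$. If $G=O(2)$, set $k=2$.

### Coercivity

The harmonic function with the same trace as $v\in H$ has the form $w(z^k)$ with $w$ harmonic, and $k\int|\nabla w|^2\le\int|\nabla v|^2$. Applying (a) to $w$ and Jensen's inequality to $v$, and using $k\geq 2$, we get
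$$
2\pi\log\frac{L(v)}{2\pi}-\frac14\int|\nabla v|^2\ \le\ \oint v\ \le\ 2\pi\log\frac{L(v)}{2\pi}. \tag{4}
$$
Put $B=L-\log L$, so that $B\ge\max\{1,\,L/2,\,|\log L|\}$. By (4) there is a constant $M>0$ such that
$$
E(v)\ge\frac14\int|\nabla v|^2-MB(v)\qquad(v\in H). \tag{5}
$$
Let $A=E+(M+1)B$. Then $A(v)\ge\frac14\int|\nabla v|^2+B(v)$. An upper bound on $A(v)$ therefore bounds $\|\nabla v\|_2$ and $|\log L(v)|$, and by (4) it also bounds $|\oint v|$. Thus $A$ is coercive on $H$.

### The mountain pass

We claim that there are $w_0,w_1\in H$ with
$$
L(w_0)<1<L(w_1),\qquad E(w_0)<-M,\qquad E(w_1)<-M. \tag{6}
$$
A sufficiently negative constant serves as $w_0$.

By (H2), there are a number $m$ and a nondegenerate closed arc on which $\sqrt\kappa<m<h$. Let $\Gamma$ be the $G$-orbit of this arc, and put
$$d=\operatorname{dist}(\cdot,\Gamma),\qquad \psi_\varepsilon=-\log(\varepsilon+md)\in H .$$
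For continuous $f$, as $\varepsilon\to0$,
$$
\varepsilon\oint fe^{\psi_\varepsilon}\to\int_\Gamma f\,d\theta,\qquad
\varepsilon\int fe^{2\psi_\varepsilon}\to\frac1m\int_\Gamma f\,d\theta .
$$
The first limit follows by dominated convergence. For the second, integrate along radii in the sectors over $\Gamma$, where $d=1-|z|$. Outside these sectors, $d$ is the distance to the finite set of endpoints of $\Gamma$, so the contribution is $O(\varepsilon\log(1/\varepsilon))$.

Since $|\nabla\psi_\varepsilon|\le me^{\psi_\varepsilon}$ and $\psi_\varepsilon\le\log(1/\varepsilon)$, we obtain
$$
L(\psi_\varepsilon)\to\infty,\qquad
\limsup_{\varepsilon\to0}\varepsilon E(\psi_\varepsilon)\le\int_\Gamma\Big(\frac{m^2+\kappa}{2m}-h\Big)d\theta<0 .
$$
So $w_1=\psi_\varepsilon$ satisfies (6) for small $\varepsilon$.

### Approximate solutions

Let $E_t=E+tB=A-(M+1-t)B$. Choose $t_0\in(0,1]$ with $E_{t_0}(w_i)<-M$ for $i=0,1$. Every path in $H$ from $w_0$ to $w_1$ meets $\{L=1\}$, where $B=1$ and hence $E\ge-M$ by (5). The min-max levels $c_t$ of $E_t$ therefore satisfy
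$$\max\{E_t(w_0),E_t(w_1)\}<-M\le c_t\le c_{t_0}\qquad(0<t\le t_0).$$

By (c), for almost every such $t$ there is a bounded Palais–Smale sequence $y_j$ for $E_t$ at level $c_t$. We may assume $y_j\rightharpoonup y$. Then $DE_t(y_j)[y_j-y]\to0$ and (b) give $\int\nabla y_j\cdot\nabla(y_j-y)\to0$, so $y_j\to y$ strongly.

Hence there are $t_n\to0$ and critical points $v_n\in H$ of $E_{t_n}$ with $E(v_n)\le c_{t_0}$. Averaging test functions over $G$ shows that they are critical in all of $H^1(\mathbb D)$. Writing $L_n=L(v_n)$, we see that $v_n$ solves (2) with $h$ replaced by
$$h_n=h-t_n+t_n/L_n .$$
By (3), $2\pi\le\oint h_ne^{v_n}\le\|h\|_\infty L_n+1$, so $L_n$ is bounded away from zero. Consequently $h_n\to h$ in $C^1(S)$, and
$$
\frac14\int|\nabla v_n|^2\le A(v_n)\le c_{t_0}+(M+1)B(v_n)\le CL_n. \tag{7}
$$

By Theorem 2 and (H3), $L_n$ is bounded. By (7) and the coercivity of $A$, the sequence $v_n$ is bounded in $H$. By (b), a weak limit $v\in H$ solves (2) and has the stated regularity. Then $u=2v$ is the required solution. ∎

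## 3. An integral identity

Let $J\subsetneq S$ be a closed arc of Euclidean length $|J|>0$. A *bump on $J$* is a real function $\phi\in H^1(S)$ that vanishes outside $J$ and is normalized by
$$\oint\phi'^2=\frac1{|J|}.$$
By Cauchy–Schwarz, $|\phi|\le1$. An example is the *tent* $\phi=\operatorname{dist}(\cdot,S\setminus J)/|J|$, with distance measured along $S$.

To a bump we associate the holomorphic function
$$
F_\phi(z)=\frac1{2\pi}\int_J\frac{e^{i\theta}+z}{e^{i\theta}-z}\,\phi(\theta)^2\,d\theta .
$$

**Lemma 3.** *$F_\phi$ extends continuously to $\overline{\mathbb D}$, $\operatorname{Re}F_\phi=\phi^2$ on $S$, and*
$$
|F_\phi(z)|\le\min\Big\{3,\ \frac{|J|}{\operatorname{dist}(z,J)}\Big\}. \tag{8}
$$

*Proof.* The second bound follows from the formula and $|\phi|\le1$. Put $\delta=|J|$ and $a=\phi^2=\sum_{j\in\mathbb Z} \hat a_je^{ij\theta}$, so that $F_\phi=\hat a_0+2\sum_{j\ge1}\hat a_jz^j$. We have $\oint a^2\le\delta$ and $\oint a'^2\le4/\delta$. By Cauchy–Schwarz and Parseval,
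$$
\Big(\sum|\hat a_j|\Big)^2\le\sum(1+\delta^2j^2)|\hat a_j|^2\cdot\sum\frac1{1+\delta^2j^2}\le\frac{5\delta}{2\pi}\Big(1+\frac\pi\delta\Big)<9 .
$$
This gives the remaining assertions. ∎

We identify complex numbers with vectors in $\mathbb R^2$, and a dot denotes the Euclidean inner product.

**Lemma 4.** *Let $v$ solve (2), let $\phi$ be a bump on $J$, and put*
$$
R(\phi)=2\oint h'e^v\operatorname{Im}F_\phi-\int e^{2v}\,(zF_\phi)\cdot\nabla\kappa .
$$
*Then*
$$
\oint\Big[(h^2-\kappa)e^{2v}\phi^2-(2\phi'+v'\phi)^2\Big]+\frac4{|J|}-\oint\phi^2=R(\phi). \tag{9}
$$

*Proof.* First let $F$ be any complex polynomial, with $F=a+ib$ on $S$. Put $X=zF$ and $dX/dz=\alpha+i\beta$. By the Cauchy–Riemann equations, $\Delta\alpha=0$, $\operatorname{div}X=2\alpha$, and $\xi\cdot (DX)\xi=\alpha|\xi|^2$ for all $\xi\in\mathbb R^2$. Hence the field
$$
W=(X\cdot\nabla v+\alpha)\nabla v-\tfrac12\big(|\nabla v|^2+\kappa e^{2v}\big)X-v\nabla\alpha
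$$
satisfies
$$
\operatorname{div}W=(X\cdot\nabla v+\alpha)(\Delta v-\kappa e^{2v})-\tfrac12e^{2v}X\cdot\nabla\kappa=-\tfrac12e^{2v}X\cdot\nabla\kappa .
$$
On $S$, the normal and tangential components of $X$ are $a$ and $b$, and
$$\alpha=a+b',\qquad \beta=b-a',\qquad \partial_\nu\alpha=\beta' .$$
Write $v_\nu=\partial_\nu v$. Using $-\oint v\beta'=\oint v'\beta$ and $\oint b'=0$, we find
$$
2\oint W\cdot\nu=\oint\Big[a\big(v_\nu^2+2v_\nu-v'^2-\kappa e^{2v}\big)-2a'v'+2(bv'+b')(v_\nu+1)\Big].
$$
Since $v_\nu+1=he^v$, the last term integrates to $2\oint h(be^v)'=-2\oint h'be^v$. The divergence theorem now gives
$$
\oint\Big[a\big((h^2-\kappa)e^{2v}-1-v'^2\big)-2a'v'\Big]=2\oint h'be^v-\int e^{2v}(zF)\cdot\nabla\kappa. \tag{10}
$$

Apply this to the Taylor polynomials of $F_\phi$. By the proof of Lemma 3 they converge uniformly on $\overline{\mathbb D}$, and their real parts converge to $\phi^2$ in $H^1(S)$. So (10) holds with $F=F_\phi$ and $a=\phi^2$. Finally, $av'^2+2a'v'=(2\phi'+v'\phi)^2-4\phi'^2$, which turns (10) into (9). ∎

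For $a=0$, identity (10) is the Kazdan–Warner identity for the disk; see [3] and [5, Proposition 2.7].

## 4. Proof of Theorem 2

Let $v_n=u_n/2$. Pass to a subsequence with $L_n^{-1}e^{v_n}d\theta\rightharpoonup\sigma$, where $\sigma$ is a probability measure on $S$. Write $R_n$ for the quantity $R$ associated with $v_n$ and $h_n$.

In this section we also assume
$$
\int|\nabla v_n|^2\le CL_n. \tag{$*$}
$$
By (7), this holds in the application to Theorem 1. We use it only to prove (11), and we remove it in Section 5.

### The limit of the area

Testing (2) with $\varphi\in C^1(\overline{\mathbb D})$ gives
$$\int\kappa e^{2v_n}\varphi=\oint(h_ne^{v_n}-1)\varphi-\int\nabla v_n\cdot\nabla\varphi .$$
The last term is $O(\sqrt{L_n})$ by $(*)$, and $\int\kappa e^{2v_n}=O(L_n)$ by (3). Therefore, as measures on $\overline{\mathbb D}$,
$$
L_n^{-1}\kappa e^{2v_n}dx\rightharpoonup h\sigma. \tag{11}
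$$

Choose $0<r_0<r_1<1$ with $\kappa>0$ for $|z|\ge r_0$. By (11), the integral of $e^{2v_n}$ over $\{r_0\le|z|\le r_1\}$ is $o(L_n)$. Since $e^{2v_n}$ is subharmonic, its circular means increase with the radius. So its integral over $\{|z|\le r_1\}$ is also $o(L_n)$. We may thus divide (11) by $\kappa$:
$$
L_n^{-1}e^{2v_n}dx\rightharpoonup(h/\kappa)\,\sigma. \tag{12}
$$

Put $\mu_n=L_n^{-1}(e^{v_n}d\theta+e^{2v_n}dx)$. Then $\mu_n\rightharpoonup\mu=(1+h/\kappa)\sigma$, and
$$
|R_n(\phi)|\le C_0L_n\int_{\overline{\mathbb D}}|F_\phi|\,d\mu_n, \tag{13}
$$
where $C_0$ is independent of $n$ and of the bump $\phi$.

### Step 1: $\sigma$ vanishes on $\{\mathfrak D<1\}$

By (11), $h\sigma\ge0$, so $\sigma$ vanishes on $\{\mathfrak D<0\}$. Now let $\phi$ be the tent on a closed arc $J\subset\{|\mathfrak D|<1\}$. There is $c>0$ with $\kappa-h_n^2\ge c$ on $J$ for large $n$. By (9),
$$
c\oint e^{2v_n}\phi^2+R_n(\phi)\le\frac4{|J|}. \tag{14}
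$$
By (13), it follows that $\oint e^{2v_n}\phi^2=O(L_n)$. Cauchy–Schwarz gives $\oint e^{v_n}\phi=O(\sqrt{L_n})$, so $\int_S\phi\,d\sigma=0$. As $J$ is arbitrary, Step 1 follows.

### Step 2: $\sigma$ vanishes on $\{\mathfrak D=1,\ \mathfrak D'\ne0\}$

This set is discrete, hence countable, so it suffices to show that $\sigma(\{p\})=0$ for each of its points $p$. After a rotation and possibly a reflection, $p$ is the point $\theta=0$ and $\mathfrak D'(p)>0$.

For small $\delta>0$, the arc $J=[-2\delta,-\delta]$ lies in $\{|\mathfrak D|<1\}$. Let $\phi$ be its tent and put $b_\delta=\operatorname{Im}F_\phi$. On $S$ we have $(zF_\phi)\cdot\nabla\kappa=\phi^2\partial_\nu\kappa+b_\delta\kappa'$, and $\phi=0$ holds $\sigma$-almost everywhere by Step 1. So (14) and (12) give
$$
0\ge\lim_{n\to\infty}\frac{R_n(\phi)}{L_n}
=\int_S\Big(2h'-\frac{h\kappa'}{\kappa}\Big)b_\delta\,d\sigma
=2\int_S\sqrt\kappa\,\mathfrak D'\,b_\delta\,d\sigma. \tag{15}
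$$

Let $\delta\to0$. By (8), $|b_\delta|\le3$ and $b_\delta\to0$ pointwise on $S\setminus\{p\}$. The contribution of $S\setminus\{p\}$ to (15) therefore tends to zero. At $p$, the kernel defining $F_\phi$ equals $-i\cot(\theta/2)$. Since $\theta<0$ on $J$ and $\oint\phi^2=\delta/12$,
$$
b_\delta(p)=\frac1{2\pi}\int_J\cot\frac{|\theta|}2\,\phi^2\,d\theta\ \ge\ \frac{\delta\cot\delta}{24\pi}\ \longrightarrow\ \frac1{24\pi}.
$$
As $\mathfrak D'(p)>0$, inequality (15) forces $\sigma(\{p\})=0$.

### Step 3: $\sigma$ vanishes on $\{\mathfrak D>1\}$

Let $U$ be an open arc with $\overline U\ne S$ and $\overline U\subset\{\mathfrak D>1\}$. Choose $\ell>0$ such that $h_n^2-\kappa\ge(2\pi/\ell)^2$ on $\overline U$ for large $n$.

**Claim.** *There is a constant $C$ such that, for every open arc $I\subset U$,*
$$
\sigma(I)\le C\,|I|\,\sigma(\{p\})\qquad\text{for some }p\in\overline I. \tag{16}
$$

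The claim finishes Step 3. Indeed, it first gives $\sigma(I)\le C|I|$, so $\sigma$ has no atoms in $U$. It then gives $\sigma(I)=0$ whenever $\overline I\subset U$.

To prove the claim, we may assume $\sigma(I)>0$. Put $N_n=\lfloor\ell^{-1}\int_Ie^{v_n}d\theta\rfloor$. Since $I$ is open,
$$\liminf_{n\to\infty} N_n/L_n\ge\sigma(I)/\ell .$$
The arc $\overline I$ contains $N_n$ nonoverlapping closed arcs over each of which $e^{v_n}$ has integral $\ell$. The shortest of them, $J_n$, satisfies $|J_n|\le|I|/N_n\to0$. Along a subsequence, $J_n$ converges to a point $p\in\overline I$.

Let $s\in[0,\ell]$ be the intrinsic arclength on $J_n$, so that $ds=e^{v_n}d\theta$. As in Sturm comparison or the Bonnet–Myers argument, we test with a sine. Define
$$\phi_n=\gamma_n\,e^{-v_n/2}\sin(\pi s/\ell)\ \text{ on }J_n,\qquad \phi_n=0\ \text{ elsewhere},$$
where the constant $\gamma_n>0$ is chosen to make $\phi_n$ a bump. On $J_n$,
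$$2\phi_n'+v_n'\phi_n=\gamma_n\frac{2\pi}{\ell}\,e^{v_n/2}\cos(\pi s/\ell).$$
So the first integral in (9) equals
$$
\gamma_n^2\int_0^\ell\Big[(h_n^2-\kappa)\sin^2\frac{\pi s}\ell-\Big(\frac{2\pi}\ell\Big)^2\cos^2\frac{\pi s}\ell\Big]ds\ \ge\ 0 .
$$
Hence (9) and (13) yield
$$
\frac{4N_n}{|I|}\le\frac4{|J_n|}\le2\pi+C_0L_n\int_{\overline{\mathbb D}}|F_{\phi_n}|\,d\mu_n .
$$
By (8), $|F_{\phi_n}|\le3$, and for each $\rho>0$ we have $F_{\phi_n}\to0$ uniformly on $\{|z-p|>\rho\}$. Dividing by $L_n$ and letting $n\to\infty$, we get
$$\frac{4\sigma(I)}{\ell\,|I|}\le3C_0\,\mu\big(\{|z-p|\le\rho\}\big).$$
Letting $\rho\to0$ proves (16), because $\mu=(1+h/\kappa)\sigma$.

### Conclusion

By Steps 1–3, the probability measure $\sigma$ is concentrated on $\{\mathfrak D=1,\ \mathfrak D'=0\}$. Under (H3) this set is empty, so no subsequence of the lengths can tend to infinity. This proves Theorem 2 under $(*)$ and **completes the proof of Theorem 1**. ∎

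## 5. Removing the assumption $(*)$

To obtain Theorem 2 as stated, it remains to prove (11) without $(*)$.

By (3), $\int\kappa e^{2v_n}=O(L_n)$, and every weak limit $\omega$ of $L_n^{-1}\kappa e^{2v_n}dx$ has total mass $\int_S h\,d\sigma$. It therefore suffices to show that $\omega\le h\sigma$. Since $\kappa>0$ near $S$ and the circular means of $e^{2v_n}$ increase, we also have $\int e^{2v_n}=O(L_n)$. Hence $\int e^{v_n}=O(\sqrt{L_n})$.

Let $g(y)=\frac12\log(1+e^{2y})$, so that $0\le g(y)\le e^y$. Its derivative $T(y)=e^{2y}/(1+e^{2y})$ is increasing. Take $\varphi\in C^2(\overline{\mathbb D})$ with $\varphi\ge0$ and $\partial_\nu\varphi=0$. Testing (2) with $T(v_n)\varphi$ gives
$$
\begin{aligned}
\oint(h_ne^{v_n}-1)T(v_n)\varphi-\int\kappa e^{2v_n}T(v_n)\varphi
&=\int\nabla v_n\cdot\nabla\big(T(v_n)\varphi\big)\\
&\ge\int\nabla\big(g(v_n)\big)\cdot\nabla\varphi\\
&=-\int g(v_n)\Delta\varphi\ \ge\ -C\sqrt{L_n}.
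\end{aligned}
$$
The functions $T(y)$, $e^y(1-T(y))$ and $e^{2y}(1-T(y))$ take values in $[0,1]$. So deleting the factors $T(v_n)$ changes the left side by $O(1)$. Dividing by $L_n$ and passing to the limit gives
$$\int_{\overline{\mathbb D}}\varphi\,d\omega\le\int_S\varphi h\,d\sigma .$$
Such functions $\varphi$ are uniformly dense among the nonnegative continuous functions on $\overline{\mathbb D}$, as one sees by using smooth functions that are constant along radii near $S$. Hence $\omega\le h\sigma$, and (11) follows. ∎
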